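\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{Platoon formation in TASEP with random speeds under critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study TASEP whose particles carry i.i.d.\ jump rates $1+\e_k$, where $\Pb(\e_k\le x)\sim\kappa x^\beta$ for small $x$. For $\beta>1$ there is a critical density $\rho_c$, below which the particles gather in platoons behind the slowest ones. We determine the limit laws of the particle positions at and below $\rho_c$. For $\rho<\rho_c$ the limit is the noiseless traffic model proposed in the physics literature. For $1<\beta<2$ and $\rho-\rho_c$ of order $t^{-(\beta-1)/2}$ the noise of the dynamics enters. The positions then fluctuate on the scale $t^{1/2}$, are correlated over $t^{\beta/2}$ labels, and converge to a new transition process, a renormalized system of infinitely many colliding Brownian motions. For $\beta\ge2$ the critical fluctuations are Gaussian. We also find the order and the limit law of the outflow from a jam for every $\beta>0$, which closes the gap left in~\cite{GKS04} for $\beta\le1$. Our scaling is modeled on the critical scaling of two-speed TASEP in~\cite{FN15}.
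\end{abstract}

\section{Introduction}\label{SectIntro}
In the totally asymmetric simple exclusion process (TASEP) with random speeds, every particle on $\Z$ draws its own jump rate at time zero. It then attempts steps to the right at this rate, and a step succeeds if the next site is free. This is a basic model of single-lane traffic. We normalize the lower edge of the rate distribution to $1$ and assume that the mass within distance $x$ of the edge is of order $x^\beta$.

For $\beta>1$ the model has a phase transition analogous to Bose--Einstein condensation~\cite{BFL96,KF96,Ev96}. Product stationary states exist only for densities $\rho\ge\rho_c$. At lower densities the particles queue behind slower and slower leaders, and the surplus of empty sites collects in front of these leaders. The hydrodynamic limit is known~\cite{SK99}, and so is the local convergence to the critical state~\cite{AFGL00,BMRS17}. Neither result resolves the platoons.

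An extreme value argument predicts that platoons have length $t^{\beta/(\beta+1)}$ at time $t$, and that they are described by the model of~\cite{BKR94}, in which cars have random velocities but no noise; see~\cite{KF96,SK99,Kr00}. The closest rigorous results are due to Grigorescu, Kang and Sepp\"al\"ainen~\cite{GKS04}, who sharpened estimates of~\cite{SK99}. They considered the displacement of a tagged particle at low density, and the number of particles that escape from a jam with average speed above $1$. For $\beta>1$ they showed that both corrections to hydrodynamics are of order $t^{\beta/(\beta+1)}$, with upper and lower tail bounds that do not match. For $\beta\le1$ their two bounds on the outflow are of different orders. As far as we know, the limit laws have remained open, as has the behavior at the critical density.

Our approach comes from the work of Ferrari and Nejjar~\cite{FN15} on TASEP with two speeds. When the speeds differ by a fixed amount, the position of a particle at the shock is governed by the extremum of two independent variables. Their idea is to let the difference vanish with the observation time, at the rate at which it competes with the noise. Starting from finitely many slow particles and then letting their number diverge, they obtain a transition process. That the extremum is recovered from this process was conjectured in~\cite{FN15} and proved in~\cite{QR20}.

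In this paper we apply this scaling to random speeds, where the disorder supplies speed differences of all sizes. A particle with rate $1+\delta$ needs a time $\delta^{-2}$ to equilibrate its gap in traffic of speed $1$. The critical particles at time $t$ are therefore those with $\delta\approx t^{-1/2}$, in place of the $t^{-1/3}$ of~\cite{FN15}. We keep the finitely many critical particles, show that all others act as rigid spacers, and then remove the cutoff. This gives the transition process at $\rho_c$ (Theorem~\ref{ThmMain}), the noiseless model below $\rho_c$ (Theorem~\ref{ThmLow}) and the law of the outflow (Theorem~\ref{ThmOut}).

We do not use the determinantal formulas of~\cite{FN15}. The difficulty is that for $1<\beta<2$ the total effect of the discarded particles diverges on the scale of the fluctuations, so that it must be computed to high relative precision. For this we use two classical facts on queues, Burke's theorem and Weber's interchangeability theorem~\cite{We79}. We combine them with a comparison to stationary systems of nearby speeds, in the manner of~\cite{CG06,BCS06}. The Brownian limit of finitely many queues in series is also classical~\cite{GW91}. For step initial data and labels proportional to time, related models with inhomogeneous rates are studied in~\cite{GTW02,BP08,EJS21,KLP21}.

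Section~\ref{SectResults} describes the model and its macroscopic behavior and contains the results. They are proved in Section~\ref{SectAsympt}. The appendix proves the form of the interchangeability theorem that we need.

\section{Model and results}\label{SectResults}
Let $x_k(t)$ be the position of particle $k$, where $x_k(t)>x_{k+1}(t)$. Its jump rate is $v_k=1+\e_k$. The $\e_k$ are independent copies of a bounded random variable $\e>0$ with
\begin{equation}\label{eqTail}
\Pb(\e\le x)\sim\kappa x^\beta\quad\text{as }x\downarrow0,\qquad \kappa,\beta>0.
\end{equation}
In~\cite{GKS04} the exponent $\beta$ is called $\nu+1$. The measure $\Pb$ covers both the rates and the dynamics.

\subsection{Macroscopic behavior}
The \emph{gap} of particle $k$ is the number of empty sites between it and particle $k-1$. For each $w\in(0,1]$ there is a stationary state in which all particles have speed $w$. Given the rates, its gaps are independent and geometric, with means
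\begin{equation}
m_w(\e_k)=\frac{w}{1+\e_k-w}.
\end{equation}
The average gap is largest for $w=1$. Hence the critical gap and density are
\begin{equation}
g_c=\E[1/\e],\qquad \rho_c=1/(1+g_c),
\end{equation}
and $\rho_c>0$ exactly when $\beta>1$. At densities $\rho\le\rho_c$ the asymptotic speed is $1$.

Let $T$ be the observation time and let $\delta=\delta_T\to0$ be a speed difference. It defines a length scale and a label scale,
\begin{equation}\label{eqScales}
H=\delta T,\qquad n=\frac{1}{\kappa\delta^\beta}.
\end{equation}
Among $n$ consecutive particles, a number of order one have $\e_k$ of order $\delta$. Such a particle, if unobstructed, gains a distance of order $H$ over speed $1$ by time $T$. The points $(k/n,\e_k/\delta)$ converge to a Poisson process
\begin{equation}
\Pi=\{(u_j,\xi_j)\}\subset\R\times(0,\infty)\quad\text{with intensity }\dx u\,\beta\xi^{\beta-1}\dx\xi.
\end{equation}

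We call the initial data \emph{flat with density} $\rho=\rho_T$ if
\begin{equation}\label{eqFlat}
\sup_{k\in\Z}\frac{|x_k(0)+k/\rho|}{H(1+|k|/n)}\to0\quad\text{in probability as }T\to\infty.
\end{equation}
The main example is $x_k(0)=-\lceil k/\rho\rceil$. Wherever we use \eqref{eqFlat} we have $n=o(H^2)$, so it also holds for Bernoulli data with $x_0(0)=0$. The rescaled positions are
\begin{equation}\label{eqX}
X_T(u,t)=\frac{x_k(tT)-tT+k/\rho_c}{H},\qquad k=\lfloor un\rfloor,\quad u\in\R,\ t>0.
\end{equation}

\subsection{Critical scaling regime}
Let $1<\beta<2$ and $a\in\R$. We choose
\begin{equation}\label{eqCrit}
\delta=T^{-1/2},\qquad \frac1\rho=\frac1{\rho_c}+a\kappa T^{-(\beta-1)/2},
\end{equation}
so that $H=T^{1/2}$ and $n=T^{\beta/2}/\kappa$.

\begin{defin}[The limit process $\cM_a$]\label{defLimit}
Attach to the points of $\Pi$ independent standard Brownian motions $W_j$, and set $B_j(t)=W_j(t)+\xi_jt$. For $u'\le u$ and $K>0$, let $j_1,\dots,j_\ell$ be the indices with $u'\le u_j\le u$ and $\xi_j\le K$, listed by increasing $u_j$. Define
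\begin{equation}\label{eqDK}
\cD_K(u',u;t)=\min_{0=s_0\le\dots\le s_\ell=t}\ \sum_{i=1}^\ell\big(B_{j_i}(s_i)-B_{j_i}(s_{i-1})\big).
\end{equation}
With $c_K=\frac{\beta}{\beta-1}K^{\beta-1}$, let
\begin{equation}\label{eqMKU}
\cM_a^{K,U}(u,t)=\min_{j:\,-U<u_j\le u,\ \xi_j\le K}\big\{-au_j+c_K(u-u_j)+\cD_K(u_j,u;t)\big\},
\end{equation}
with the value $0$ if there is no such $j$. Then
\begin{equation}\label{eqM}
\cM_a=\lim_{U\to\infty}\lim_{K\to\infty}\cM_a^{K,U},
\end{equation}
where the limits are taken for the finite-dimensional distributions.
\end{defin}

Formula \eqref{eqMKU} describes Brownian motions with drifts $\xi_j$, each reflected off the one ahead of it. The counterterm $c_K$ diverges as $K\to\infty$, and the existence of the limits is part of our main result.

\begin{thm}\label{ThmMain}
Let $1<\beta<2$. The limits in \eqref{eqM} exist, and each $\cM_a(u,t)$ is a finite random variable with a density. For flat initial data and the scaling \eqref{eqCrit}, the finite-dimensional distributions of $X_T$ converge to those of $\cM_a$.
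\end{thm}

For $\beta\ge2$ the particles with $\e_k\approx T^{-1/2}$ are too rare to be met, and only the disorder is visible at $\rho_c$.

\begin{thm}\label{ThmGauss}
Let $\beta\ge2$ and $x_k(0)=-\lceil k/\rho_c\rceil$. Then $(x_0(T)-T)/\sqrt T$ converges to a centered Gaussian variable. Its variance is $\Var(1/\e)/\E[(1+\e)/\e^2]$ for $\beta>2$, and $1$ for $\beta=2$.
\end{thm}

\subsection{Low density regime}
For $\rho<\rho_c$ put
\begin{equation}\label{eqLow}
\Delta=\frac1\rho-\frac1{\rho_c},\qquad \delta=\Big(\frac{\Delta}{\kappa T}\Big)^{1/(\beta+1)},
\end{equation}
so that $H=\Delta n$. The noiseless model is
\begin{equation}
\cB(u,t)=\min_{j:\,u_j\le u}\{-u_j+\xi_jt\}.
\end{equation}
Here car $j$ starts at $-u_j$ and drives at speed $\xi_j$ until it catches up with a slower car.

\begin{thm}\label{ThmLow}
Let $\beta>1$ and let $\Delta>0$ be fixed. If $\beta<2$, we also allow any bounded $\Delta=\Delta_T$ with $\Delta_TT^{(\beta-1)/2}\to\infty$. For flat initial data and the scaling \eqref{eqLow}, the finite-dimensional distributions of $X_T$ converge to those of $\cB$. In particular, for fixed $\Delta$ and $z\ge0$,
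\begin{equation}\label{eqWeibull}
\lim_{T\to\infty}\Pb\big(x_0(T)-T>zT^{\beta/(\beta+1)}\big)=\exp\Big(-\frac{\kappa z^{\beta+1}}{(\beta+1)\Delta}\Big).
\end{equation}
\end{thm}

\begin{remark}
The theorems have the following consequences.
\begin{itemize}
\item[(a)] Replacing $T$ by $\lambda^2T$ in Theorem~\ref{ThmMain} shows that $\cM_a(\lambda^\beta u,\lambda^2t)$ and $\lambda\cM_{a\lambda^{\beta-1}}(u,t)$ have the same law as processes. Thus $\cM_0$ is self-similar, with dynamic exponent $2/\beta$.
\item[(b)] As $a\to\infty$, the process $a^{-1/(\beta+1)}\cM_a(a^{-\beta/(\beta+1)}u,t)$ converges to $\cB(u,t)$. Indeed, given $a_i\to\infty$, choose $T_i$ so large that $\Delta=a_i\kappa T_i^{-(\beta-1)/2}\le1$ and that the approximation in Theorem~\ref{ThmMain} has error at most $1/i$. Then apply Theorem~\ref{ThmLow} along $T_i$. This is the counterpart of the passage from soft to macroscopic shocks in~\cite{FN15,QR20}.
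\item[(c)] For fixed $\Delta$, give the point $k/n$ a mass equal to $1/n$ times the gap of particle $k$ at time $tT$. By Theorem~\ref{ThmLow}, this measure converges in law to $g_c\,\dx u-\Delta\,\dx_u\cB(u,t)$. The second part is purely atomic, and its atoms are the platoon leaders.
\end{itemize}
\end{remark}

\subsection{Outflow from a jam}
Now let $x_k(0)=-k$ for $k\ge1$, with no other particles, and let
\begin{equation}
Z_T=\#\{k\ge1:x_k(T)>T\}.
\end{equation}

\begin{thm}\label{ThmOut}
Define
\begin{equation}\label{eqnOut}
n=\begin{cases}
\kappa^{-1/(\beta+1)}(\rho_cT)^{\beta/(\beta+1)},&\beta>1,\\
\kappa^{-1}\sqrt{2T/\log T},&\beta=1,\\
\kappa^{-1}T^{\beta/2},&\beta<1.
\end{cases}
\end{equation}
Then $Z_T/n$ converges in law to a random variable with values in $(0,\infty)$. More precisely, for $u>0$,
\begin{equation}
\lim_{T\to\infty}\Pb(Z_T\ge un)=\begin{cases}\exp(-u^{\beta+1}),&\beta\ge1,\\ \Pb\big(\inf_K\cD_K(0,u;1)>0\big),&\beta<1,\end{cases}
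\end{equation}
where $\cD_K$ is given by \eqref{eqDK} and is $+\infty$ for an empty list.
\end{thm}

We have no closed formula for the distribution functions of $\cM_a$. We also do not treat densities above the critical window, or particles that jump in both directions.

\section{Asymptotic analysis -- Proofs of the theorems}\label{SectAsympt}
Section~\ref{SectFinite} collects the identities that hold at finite time. Theorems~\ref{ThmMain} and~\ref{ThmLow} are proved together in Section~\ref{SectScaling}, and the other two theorems in Sections~\ref{SectOut} and~\ref{SectGauss}.

\subsection{Finite time formulas}\label{SectFinite}
In this subsection the rates are fixed. Set $y_k=x_k+k$, so that the gap of particle $k$ is $y_{k-1}-y_k$. Let $N_k$ be the Poisson clock of particle $k$, defined on all of $\R$ with $N_k(0)=0$. For any function $f$ we write $f(s,t)=f(t)-f(s)$.

If the particle ahead of $k$ has trajectory $f$ in the $y$-coordinate, then
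\begin{equation}\label{eqFollow}
y_k(t)=N_k(t)+\min\Big\{y_k(0),\ \inf_{0\le s\le t}\big(f(s)-N_k(s)\big)\Big\}.
\end{equation}
We say that $k$ \emph{follows} $f$. We take \eqref{eqFollow} as a definition when $f$ and $y_k(0)$ are real-valued, or when $f=+\infty$. The right side is monotone in $(f,y_k(0))$ and commutes with adding constants. Hence it is a contraction for the supremum norm.

For a list $I=(k_1,\dots,k_\ell)$ of distinct labels and $s\le t$, define
\begin{equation}
D_I(s,t)=\min_{s=s_0\le\dots\le s_\ell=t}\ \sum_{i=1}^\ell N_{k_i}(s_{i-1},s_i).
\end{equation}
Inserting labels into $I$ can only lower $D_I$. Sets of labels are listed in increasing order unless we say otherwise. Iterating \eqref{eqFollow} gives
\begin{equation}\label{eqVar}
y_k(t)=\min_{m\le k}\big\{y_m(0)+D_{[m,k]}(0,t)\big\}.
\end{equation}
For a function $f$ on $\R$ we also set
\begin{equation}\label{eqS}
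S_I^f(t)=\sup_{s\le t}\{f(s,t)-D_I(s,t)\},
\end{equation}
and $S^f_I=0$ for the empty list. This is the sum of the gaps of the particles of $I$ if they have followed $f$, in single file, since time $-\infty$. The next lemma is Burke's theorem for queues in series; see~\cite[Chapter~2]{Ke79} or~\cite{OY02}.

\begin{lem}\label{LemBurke}
Let $0<w<\min_{k\in I}v_k$, and let $P$ be a Poisson process of rate $w$, independent of the clocks, with $P(0)=0$. Then $P-S_I^P$ has the increments of a Poisson process of rate $w$. For each fixed $t$, the variables
\[
G_{k_i}=S^P_{(k_1,\dots,k_i)}(t)-S^P_{(k_1,\dots,k_{i-1})}(t),\qquad 1\le i\le\ell,
\]
are independent, with $\Pb(G_k=j)=(1-w/v_k)(w/v_k)^j$ for $j\ge0$.
\end{lem}

We call independent variables with these laws \emph{$w$-gaps}. The mean of $G_k$ is $m=m_w(\e_k)$ and its second moment is $m+2m^2$. We will often use
\begin{equation}\label{eqMean}
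m_w(\e)-\frac1\e=\frac{(w-1)(1+\e)}{\e(1+\e-w)}.
\end{equation}

By Lemma~\ref{LemBurke}, if the particles of an interval $I$ start with $w$-gaps and follow $P$, then each trajectory $\hat y_k$ has Poisson increments of rate $w$. For $w\le1$ we may let $I$ increase to $\Z$ and dispense with the leader. In either case $\hat y_k(t)\le\hat y_m(0)+D_{[m,k]}(0,t)$ for $m\le k$ in $I$, that is,
\begin{equation}\label{eqStat}
D_{[m,k]}(0,t)\ge\hat y_k(0,t)-\sum_{m<l\le k}G_l.
\end{equation}

The second ingredient is a version of Weber's theorem~\cite{We79}, proved in the appendix.

\begin{lem}\label{LemSwap}
The law of the function $(s,t)\mapsto D_I(s,t)$ does not depend on the order of $I$.
\end{lem}

Let $w<1$, let $f$ be a function on $[0,\infty)$, and let $z\le f(0)$. Start particle $k_i$ at $z-G_{k_1}-\dots-G_{k_i}$, where the $G_k$ are $w$-gaps independent of the clocks at positive times. Let $k_1$ follow $f$, let $k_2$ follow $k_1$, and so on. We denote the trajectory of the last particle by $\Phi_I(f,z)$. For the empty list it is $f$.

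\begin{lem}\label{LemCell}
The law of $\Phi_I(f,z)$ does not depend on the order of $I$.
\end{lem}
\begin{proof}
Realize the gaps by Lemma~\ref{LemBurke} at time $0$. Splitting paths at time $0$ and using \eqref{eqFollow}, we see that $\Phi_I(f,z)(t)$ equals
\[
\min\Big\{\inf_{0\le s\le t}\big(f(s)+D_I(s,t)\big),\ z+\inf_{s\le0}\big(P(s)+D_I(s,t)\big)\Big\}.
\]
Now apply Lemma~\ref{LemSwap}.
\end{proof}

\subsection{Scaling limit and asymptotics}\label{SectScaling}
With the scales \eqref{eqScales}, put
\begin{equation}
\sigma_T=\frac{\sqrt T}{H},\qquad \omega_T(K)=\frac nT\,\E\big[(\e+K\delta)^{-2}\big].
\end{equation}
Note that $1/\delta=\sigma_T^2H$. In Theorems~\ref{ThmMain}, \ref{ThmLow} and~\ref{ThmOut} we have
\begin{equation}\label{eqA}
\sigma_T\to\sigma\in\{0,1\},\qquad \lim_{K\to\infty}\limsup_{T\to\infty}\omega_T(K)=0,
\end{equation}
and $\limsup_T\omega_T(K)$ is finite for each $K$. Indeed, for $\beta<2$, \eqref{eqTail} gives $\omega_T(K)\le C\sigma_T^2K^{\beta-2}$. For $\beta\ge2$ the expectation is $O(\log T)$, while $n$ is of order $T^{\beta/(\beta+1)}$.

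We write $O_\Pb$ and $o_\Pb$ for the usual orders in probability as $T\to\infty$. A random quantity $Y$ is $o_*(H)$ if
\[
\lim_{K\to\infty}\limsup_{T\to\infty}\Pb(|Y|>\eta H)=0\quad\text{for all }\eta>0.
\]
A label $k$ is \emph{slow} if $\e_k\le K\delta$, and \emph{fast} otherwise. Let $\cS$ be the set of slow labels, and let
\begin{equation}
b_K=\E[\e^{-1};\,\e>K\delta].
\end{equation}

In the setting of Theorems~\ref{ThmMain} and~\ref{ThmLow}, let $g=1/\rho-1$. Then $n(g-g_c)/H=a$, where $\sigma=1$ in the first theorem and $(a,\sigma)=(1,0)$ in the second. Moreover, by \eqref{eqTail},
\begin{equation}\label{eqcK}
\frac nH(g_c-b_K)=\frac nH\,\E[\e^{-1};\,\e\le K\delta]\to\sigma^2c_K.
\end{equation}
Fix finitely many points $(u,t)$. All laws below refer to the vector of values at these points, and $\operatorname{dist}$ is the Prokhorov distance. We take $t\le1$, since another time horizon only changes constants.

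For large $U$ set $k_0=\lfloor-Un\rfloor$ and define two approximations of \eqref{eqVar},
\begin{align}
y_k^U(t)&=\min_{k_0<m\le k}\big\{y_m(0)+D_{[m,k]}(0,t)\big\},\label{eqyU}\\
y_k^{K,U}(t)&=\min_{m\in\cS,\ k_0<m\le k}\big\{-gm-b_K(k-m)+D_{[m,k]\cap\cS}(0,t)\big\}.\label{eqyKU}
\end{align}
In \eqref{eqyKU} the fast particles are replaced by spacers of length $b_K$. Let $X_T^U$ and $X_T^{K,U}$ be the corresponding versions of \eqref{eqX}, with the value $0$ if the minimum is over an empty set. When $\sigma=0$, we understand \eqref{eqMKU} with $W_j=0$ and $c_K=0$.

\begin{proof}[Proof of Theorems~\ref{ThmMain} and~\ref{ThmLow}]
Propositions~\ref{PropFiniteK} and~\ref{PropRemove} below give
\[
\lim_{K\to\infty}\limsup_{T\to\infty}\operatorname{dist}(X_T^U,\cM_a^{K,U})=0.
\]
The space of probability measures is complete. Therefore $X_T^U$ as $T\to\infty$, and $\cM_a^{K,U}$ as $K\to\infty$, converge in law to a common limit $\cM_a^U$. By Proposition~\ref{PropLocal} and the same argument, $X_T$ as $T\to\infty$ and $\cM_a^U$ as $U\to\infty$ converge to a common limit. For $\sigma=1$ this is $\cM_a$, and it has a density by Proposition~\ref{PropDensity}.

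For $(a,\sigma)=(1,0)$, the value $\cD_K(u_j,u;t)$ is $t$ times the smallest drift in the list. In \eqref{eqMKU} it is then optimal to start at the point that has this drift, and so the limit is $\cB$. Finally,
\[
\Pb(\cB(0,1)>z)=\exp\Big(-\int_0^z(z-s)^\beta\dx s\Big),
\]
which gives \eqref{eqWeibull}.
\end{proof}

\begin{prop}[Finitely many slow particles]\label{PropFiniteK}
For fixed $K$ and $U$, the vector $X_T^{K,U}$ converges in law to $\cM_a^{K,U}$.
\end{prop}
\begin{proof}
With $k=\lfloor un\rfloor$, the value $X_T^{K,U}(u,t)$ is the minimum over slow $m\in(k_0,k]$ of
\[
-a\frac mn+\frac{(g_c-b_K)(k-m)}{H}+\frac{D_{[m,k]\cap\cS}(0,tT)-tT}{H}.
\]
The finitely many points $(m/n,\e_m/\delta)$ involved converge to the corresponding points of $\Pi$. Jointly with them, the processes $(N_m(sT)-sT)/H$ converge uniformly to $\sigma W_j(s)+\xi_js$. Almost surely no point of $\Pi$ lies on the boundary of one of the rectangles involved. The claim follows from \eqref{eqcK} and the continuous mapping theorem.
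\end{proof}

Call a family of random functions $f=f_T$ on $[0,T]$ \emph{regular} if, for all $\eta>0$,
\begin{equation}\label{eqReg}
\lim_{\theta\downarrow0}\limsup_{T\to\infty}\Pb\Big(\sup_{0\le t-s\le\theta T}|f(s,t)-(t-s)|>\eta H\Big)=0.
\end{equation}
The supremum over all $0\le s\le t\le T$ is then $O_\Pb(H)$. A Poisson process of rate $1+O_\Pb(\delta)$ is regular, because $\sigma_T$ is bounded. By \eqref{eqFollow}, a particle with such a rate has a regular trajectory if it follows a regular function or $+\infty$.

The next proposition says that fast particles in one unbroken block act as spacers. It holds for all $\beta>0$ under \eqref{eqA}.

\begin{prop}[A block of fast particles]\label{PropFast}
Let $I$ be an interval of $O(n)$ labels and $J=I\setminus\cS$. Let $f$ be regular, with a law that does not depend on $K$. Assume that, given the rates, $f$ is independent of the clocks and the initial gaps of $J$. Let the particles of $J$ follow $f$ in single file, and let $\tilde f$ be the trajectory of the last one.
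\begin{itemize}
\item[(a)] If they start behind $f(0)$ with $w$-gaps, where $w=1-L\delta$ and $L>0$ is fixed, then
\[
\sup_{0\le t\le T}\big|f(t)-\tilde f(t)-b_K|I|\big|=o_*(H).
\]
\item[(b)] If they all start at $f(0)$, then $f-\tilde f\le b_K|I|+o_*(H)$ uniformly on $[0,T]$, and $f(T)-\tilde f(T)=b_K|I|+o_*(H)$.
\end{itemize}
\end{prop}
\begin{proof}
Extend $f$ to $s<0$ by $f(s)=f(0)+P(s)$, where $P$ is an independent Poisson process of rate $w$. In case (b) take $L=1$. By Lemma~\ref{LemBurke}, in case (a) we can realize the gaps so that $f-\tilde f=S_J^f$. In case (b), $f-\tilde f$ is given by \eqref{eqS} with $s$ restricted to $[0,t]$.

Let $2L\le\Lambda\le K/2$, and let $P_\pm$ be further independent Poisson processes with rates $1\pm\Lambda\delta$. Put $S_\pm=S_J^{P_\pm}$ and
\[
R=\sup_{0\le t\le T}\ \sup_{s\le t}\ \max\big\{f(s,t)-P_+(s,t),\ P_-(s,t)-f(s,t)\big\}.
\]
From \eqref{eqS} we get
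\begin{equation}\label{eqSandwich}
S_--R\le S_J^f\le S_++R\quad\text{on }[0,T].
\end{equation}

We first show that $R/H\to0$ in probability as $T\to\infty$ and then $\Lambda\to\infty$. For $0\le s\le t\le T$, write $f(s,t)-P_+(s,t)$ as
\[
\big[f(s,t)-(t-s)\big]-\big[P_+(s,t)-(1+\Lambda\delta)(t-s)\big]-\Lambda\delta(t-s).
\]
Both brackets are uniformly $O_\Pb(H)$, and they are small compared with $H$ when $t-s\le\theta T$ and $\theta$ is small. In the limit $T\to\infty$ these bounds do not depend on $\Lambda$. When $t-s>\theta T$, the last term is below $-\Lambda\theta H$. The same argument applies to $P_--f$. For $s<0$ we split the increment at time $0$. The suprema over $s\le0$ of $P(s,0)-P_+(s,0)$ and of $P_-(s,0)-P(s,0)$ are stationary queue lengths. Their means are at most $2/(\Lambda\delta)=2\sigma_T^2H/\Lambda$. This proves the claim on $R$.

Now fix $\Lambda$. By Lemma~\ref{LemBurke}, $S_\pm(t)$ is distributed as a sum of $|I|$ i.i.d.\ variables $G_k\Id(\e_k>K\delta)$, where the $G_k$ are $(1\pm\Lambda\delta)$-gaps. Let $e=\E[(\e+K\delta)^{-2}]$. By \eqref{eqMean}, the mean of one term differs from $b_K$ by at most $C\Lambda\delta e$, and its second moment is at most $Ce$. Hence
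\[
H^{-2}\,\E\big(S_\pm(t)-b_K|I|\big)^2\le C\big(\Lambda^2\omega_T(K)^2+\sigma_T^2\omega_T(K)\big).
\]
By \eqref{eqA}, $S_\pm(t)-b_K|I|=o_*(H)$ at each time of a fixed grid $\theta T\Z\cap[0,T]$. Furthermore, $S_\pm$ is the difference of $P_\pm$ and $P_\pm-S_\pm$, and both have Poisson increments of rate $1\pm\Lambda\delta$. These two processes satisfy \eqref{eqReg} uniformly in $K$. It follows that
\begin{equation}\label{eqSpm}
\sup_{0\le t\le T}\big|S_\pm(t)-b_K|I|\big|=o_*(H).
\end{equation}
Together with \eqref{eqSandwich} this proves (a) and the first statement of (b).

For the second statement of (b), note that for $s\le0$,
\[
f(s,T)-D_J(s,T)\le S_+(T)+R+f(0,T)-P_+(0,T)\le S_+(T)-\Lambda H+O_\Pb(H).
\]
On the other hand, $S_J^f(T)=S_+(T)+o_*(H)$ by (a) and \eqref{eqSpm}. So for large $\Lambda$, with probability close to one, negative $s$ do not contribute to $S_J^f(T)$. On this event $f(T)-\tilde f(T)=S_J^f(T)$.
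\end{proof}

In the actual system the fast particles are split into about $K^\beta$ blocks, and we cannot afford one error for each block. We will instead cut the labels into cells whose number does not depend on $K$, and reorder each cell by Lemma~\ref{LemCell}. For this the initial data must first be approximated by $w$-gaps.

\begin{lem}\label{LemGaps}
In the setting of Theorem~\ref{ThmMain} or~\ref{ThmLow}, let $G_k$ be $w$-gaps with $w=1-L\delta$. For $K\ge L$ put $G_k^K=G_k\Id(\e_k\le K\delta)+b_K$, and let $G_k^\infty=G_k$. For each large $L$ there are constants $0<d_L<C_L$ such that, for large $T$ and all $K\in[L,\infty]$,
\begin{equation}\label{eqGaps}
d_L\le\frac nH\big(g-\E G_k^K\big)\le C_L,\qquad \frac{n}{H^2}\Var(G_k^K)\le C\sigma_T^2\omega_T(L).
\end{equation}
\end{lem}
\begin{proof}
We have $g_c-\E G_k^K=\E[\e^{-1}-m_w(\e);\,\e\le K\delta]$. By \eqref{eqMean}, the integrand lies between $1/(2\e)$ and $1/\e$ for $\e\le L\delta$, and between $0$ and $CL\delta(\e+L\delta)^{-2}$ otherwise. By \eqref{eqcK}, the middle term in the first estimate therefore lies, up to $o(1)$, between
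\[
a+\tfrac12\sigma^2c_L\quad\text{and}\quad a+\sigma^2c_L+CL\omega_T(L).
\]
The lower bound is positive for large $L$, because $a>0$ or $\sigma=1$. The variance bound follows from $\E G_k^2\le C\E[(\e+L\delta)^{-2}]$.
\end{proof}

\begin{prop}[Removal of the fast particles]\label{PropRemove}
For fixed $U$,
\[
\lim_{K\to\infty}\limsup_{T\to\infty}\operatorname{dist}(X_T^U,X_T^{K,U})=0.
\]
\end{prop}
\begin{proof}
Choose $-U=r_0<r_1<\dots<r_M$, with mesh at most $\mu$, so that the $r_i$ include all observed values of $u$. Let $k_i=\lfloor r_in\rfloor$ and $I_i=(k_{i-1},k_i]$. The probability that every cell $I_i$ contains a slow label tends to one as $T\to\infty$ and then $K\to\infty$. We work on this event.

With $w=1-L\delta$, define two sequences of trajectories by $f_0=f_0^K=+\infty$ and
\begin{equation}\label{eqChains}
\begin{aligned}
f_{i+1}&=\Phi_{I_{i+1}}(f_i,z_i),&z_i&=\min\{-gk_i,f_i(0)\},\\
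f^K_{i+1}&=\Phi_{I_{i+1}\cap\cS}(f_i^K,z_i^K)-b_K|I_{i+1}|,\quad&z_i^K&=\min\{-gk_i,f_i^K(0)\}.
\end{aligned}
\end{equation}

\emph{Step 1: the two sequences approximate \eqref{eqyU} and \eqref{eqyKU}.} For $m\in I_{i+1}$ let
\[
\tilde y^K_m=z_i^K-\sum_{k_i<l\le m}G_l^K,
\]
and define $\tilde y_m^\infty$ in the same way from $z_i$ and $G_l$. By \eqref{eqFollow}, $f_i$ is given by \eqref{eqyU} with $k=k_i$ and with $y_m(0)$ replaced by $\tilde y_m^\infty$. Likewise, $f_i^K$ is given by \eqref{eqyKU} with $-gm$ replaced by $\tilde y^K_m$.

Since $f_i^K(0)=\tilde y^K_{k_i}$, induction on $i$ gives
\[
\tilde y^K_m+gm=\min_{0\le j\le i}\ \sum_{k_j<l\le m}(g-G_l^K),\qquad m\in I_{i+1},
\]
and this also holds for $K=\infty$. Let $V$ be the maximum over $m\le k_M$ of $|\sum_{k_0<l\le m}(G_l^K-\E G_l^K)|$. The first estimate in \eqref{eqGaps} yields, for large $T$,
\[
-2V\le\tilde y^K_m+gm\le2V+2C_L\mu H.
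\]
Let $\eta>0$. By Kolmogorov's inequality, \eqref{eqGaps} and \eqref{eqA}, we can fix $L$ so that $\Pb(V>\eta H)\le\eta$ for large $T$ and each $K\in[L,\infty]$. We then fix the partition so that $C_L\mu\le\eta$. Taking \eqref{eqFlat} into account, we obtain
\[
|f_i-y^U_{k_i}|\le5\eta H\quad\text{and}\quad|f_i^K-y^{K,U}_{k_i}|\le5\eta H\quad\text{for all }i,
\]
outside an event of probability at most $3\eta$. Note that $L$ and the partition do not depend on $K$.

\emph{Step 2: the two sequences are close to each other.} Condition on the rates. By Lemma~\ref{LemCell}, the law of each sequence in \eqref{eqChains} is unchanged if the cells are reordered. In each cell we put the slowest particle first, then the fast particles, and then the remaining slow ones. We use the same clocks and gaps for both sequences. Writing $\|\cdot\|$ for the supremum norm on $[0,T]$, we show by induction on $i\ge1$ that $f_i$ is regular and that $\|f_i-f_i^K\|=o_*(H)$.

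Suppose that $f_i$ is regular or $i=0$, and write $I=I_{i+1}$. Let $h$ be the trajectory of the slowest particle of $I$, which follows $f_i$. Its rate is $1+O_\Pb(\delta)$, so $h$ is regular, and the law of $h$ does not depend on $K$. By Proposition~\ref{PropFast}(a), the last fast particle has trajectory $h-b_K|I|+o_*(H)$, uniformly on $[0,T]$. The remaining slow particles start behind this particle and follow it. In $\Phi_{I\cap\cS}(f_i,z_i)$ they start with the same gaps behind $h$ and follow $h$. The contraction property therefore gives
\begin{equation}\label{eqOneCell}
\big\|f_{i+1}-\Phi_{I\cap\cS}(f_i,z_i)+b_K|I|\,\big\|=o_*(H).
\end{equation}
For fixed $K$, the list $I\cap\cS$ has $O_\Pb(1)$ elements, so $\Phi_{I\cap\cS}(f_i,z_i)$ is regular. As the law of $f_{i+1}$ does not depend on $K$, \eqref{eqOneCell} implies that $f_{i+1}$ is regular.

A second use of the contraction property, with $|z_i-z_i^K|\le\|f_i-f_i^K\|$, gives
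\[
\|f_{i+1}-f^K_{i+1}\|\le\|f_i-f_i^K\|+o_*(H),
\]
where the first term on the right is absent for $i=0$. This completes the induction. Since $\eta$ was arbitrary, the proposition follows from Steps 1 and 2.
\end{proof}

\begin{prop}[Distant particles]\label{PropLocal}
We have $\lim_{U\to\infty}\limsup_{T\to\infty}\Pb(X_T\ne X_T^U)=0$.
\end{prop}
\begin{proof}
Fix $(u,t)$ and $k=\lfloor un\rfloor$, and take $L$ as in Lemma~\ref{LemGaps}. By \eqref{eqStat} with $w=1-L\delta$ and by \eqref{eqFlat}, uniformly in $m\le k$,
\[
y_m(0)+D_{[m,k]}(0,tT)\ge tT-gk+\sum_{m<l\le k}(g-G_l)-O_\Pb(H)-o_\Pb(H)\frac{|m|}{n}.
\]
For centered i.i.d.\ variables with variance $s^2$ and partial sums $\Sigma_j$, the H\'ajek--R\'enyi inequality states that $\Pb(\sup_{j\ge j_0}|\Sigma_j|/j\ge x)\le2s^2/(j_0x^2)$. With \eqref{eqGaps} it shows that, outside an event of probability $O(1/U)$, the sum above exceeds $\frac12d_LH(k-m)/n$ for all $m\le k_0$.

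Thus the terms of \eqref{eqVar} with $m\le k_0$, rescaled as in \eqref{eqX}, are all at least $d_LU/4-O_\Pb(1)$ outside this event. On the other hand, $X_T^U(u,t)$ decreases in $U$. It is tight for fixed $U$, since it converges in law by Propositions~\ref{PropFiniteK} and~\ref{PropRemove}. So for large $U$ the labels $m\le k_0$ do not attain the minimum, with probability close to one.
\end{proof}

\begin{prop}[Absolute continuity]\label{PropDensity}
For $1<\beta<2$, the variable $\cM_a(u,t)$ has a density. For $\beta<1$, the same holds for $\inf_K\cD_K(0,u;1)$, provided that it is almost surely finite.
\end{prop}
\begin{proof}
Add $h>0$ to all the drifts $\xi_j$. This adds $ht$ to \eqref{eqDK}, and replaces the intensity $\lambda(\xi)=\beta\xi^{\beta-1}\Id(\xi>0)$ by $\lambda(\xi-h)$. By scaling,
\[
\int_\R\Big(\sqrt{\lambda(\xi-h)}-\sqrt{\lambda(\xi)}\Big)^2\dx\xi=Ch^\beta,
\]
and $C$ is finite because $\beta<2$. The total variation distance of two Poisson processes is at most the $L^2$ distance of the square roots of their intensities. So on the strip $-U<u_j\le u$, the shifted and the original process are at distance at most $C(U)h^{\beta/2}$.

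The shift turns the cutoff $K$ into $K+h$. This has no effect as $K\to\infty$, since $c_{K+h}-c_K\to0$. Total variation distance is lower semicontinuous under weak convergence. Hence the laws of $\cM_a^U(u,t)+ht$ and $\cM_a^U(u,t)$ are at distance at most $C(U)h^{\beta/2}$. A law that is continuous in total variation under translations is absolutely continuous. By Proposition~\ref{PropLocal} and lower semicontinuity, $\cM_a^U(u,t)$ converges to $\cM_a(u,t)$ in total variation, and the first claim follows. For $\beta<1$ the argument is the same, without $c_K$ and without the limit in $U$.
\end{proof}

\subsection{The outflow}\label{SectOut}
\begin{proof}[Proof of Theorem~\ref{ThmOut}]
Define $\delta$ and $H$ from \eqref{eqnOut} and \eqref{eqScales}. Then \eqref{eqA} holds, with $\sigma=0$ for $\beta\ge1$ and $\sigma=1$ for $\beta<1$. By \eqref{eqTail}, $b_K\to g_c$ for $\beta>1$, and $b_K\sim\frac\kappa2\log T$ for $\beta=1$. In all cases, for fixed $K$,
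\begin{equation}\label{eqbK}
\frac{(1+b_K)n}{H}\to\begin{cases}1,&\beta\ge1,\\ \frac{\beta}{1-\beta}K^{\beta-1},&\beta<1.\end{cases}
\end{equation}
Let $k=\lceil un\rceil$, $I=[1,k]$ and $D=D_I(0,T)$. By \eqref{eqVar},
\[
\{Z_T\ge un\}=\{D>T+k\}.
\]
By Lemma~\ref{LemSwap} we may reorder $I$ as before: first the slowest label $j$, then the fast labels, then the other slow ones. Apply Proposition~\ref{PropFast}(b) with $f=N_j$. Its first statement and monotonicity give the lower bound in
\begin{equation}\label{eqOutBounds}
D_{I\cap\cS}(0,T)-b_Kk-o_*(H)\le D\le\min\big\{D_{I\cap\cS}(0,T),\ N_j(T)-b_Kk+o_*(H)\big\}.
\end{equation}
The upper bounds follow by dropping the fast labels, or by dropping the other slow labels and using the second statement.

\textbf{Case} $\beta\ge1$. As $\sigma=0$, both $N_j(T)$ and $D_{I\cap\cS}(0,T)$ equal $T+\e_jT+o_*(H)$. By \eqref{eqbK} and \eqref{eqOutBounds},
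\[
\frac{D-T-k}{H}=\frac{\e_j}{\delta}-u+o_*(1).
\]
The claim follows, since $\Pb(\e_j>x\delta)\to\exp(-ux^\beta)$.

\textbf{Case} $\beta<1$. As in Proposition~\ref{PropFiniteK}, $(D_{I\cap\cS}(0,T)-T)/H$ converges in law to $\cD_K(0,u;1)$, which decreases in $K$. The limit in \eqref{eqbK} vanishes as $K\to\infty$. So \eqref{eqOutBounds} shows that $(D-T-k)/H$ is tight and converges in law to $\inf_K\cD_K(0,u;1)$. This variable is therefore finite, and it has no atom by Proposition~\ref{PropDensity}. The stated formula follows.

Call the limiting probability $\Psi(u)$. It remains to show that $\Psi(\infty)=0$ and $\Psi(0+)=1$. The first holds because $\cD_1(0,u;1)$ is at most $1+\min W_j(1)$, the minimum being over a Poisson number of points with mean $u$. For the second, let $\Lambda\ge1$ and $w=1+\Lambda\delta$. With probability tending to $\exp(-u(2\Lambda)^\beta)$, all $l\in I$ have $\e_l>2\Lambda\delta$. On this event \eqref{eqStat} applies, and the sum of the $w$-gaps has expectation at most $3kb_{2\Lambda}\le CuH$. Hence $D\ge T+H(\Lambda-O_\Pb(1))$, with a bound on the last term that is uniform in $u\le1$ and $\Lambda$. Let $u\to0$ and then $\Lambda\to\infty$.
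\end{proof}

\subsection{The critical density for $\beta\ge2$}\label{SectGauss}
\begin{proof}[Proof of Theorem~\ref{ThmGauss}]
In this proof we set
\[
\delta=T^{-1/2},\qquad A=\E[(1+\e)\e^{-2};\,\e>\delta],\qquad n=\lfloor T/A\rfloor.
\]
Then $A$ converges for $\beta>2$, and $A\sim\kappa\log T$ for $\beta=2$. For each fixed $K\ge1$, \eqref{eqTail} gives
\begin{equation}\label{eqTrunc}
n\Pb(\e\le K\delta)\to0,\quad \E[\e^{-1};\e\le K\delta]=o(\delta A),\quad \E[\e^{-2};\delta<\e\le K\delta]=o(A).
\end{equation}

Fix $\lambda\in\R$. Let $G_l$ be $(1+\lambda\delta)$-gaps and $K=2|\lambda|+1$. By \eqref{eqMean} and \eqref{eqTrunc}, $G_l\Id(\e_l>K\delta)$ has mean $g_c+(\lambda+o(1))\delta A$. Its second moment is at most $CA$, with $C$ independent of $\lambda$. If $\lambda\le0$, the remaining part of $G_l$ has mean $o(\delta A)$. If $\lambda>0$, then with probability tending to one no label in $[-n,0]$ has $\e_l\le K\delta$. We apply the H\'ajek--R\'enyi inequality to the first part and the maximal ergodic inequality to the second. This gives
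\begin{equation}\label{eqSumG}
\sum_{m<l\le0}G_l=g_c|m|+\sqrt T\Big\{\lambda\frac{|m|}n+O_\Pb(1)\Big(1+\frac{|m|}n\Big)\Big\},
\end{equation}
uniformly in $m\le0$ if $\lambda\le0$, and in $-n\le m\le0$ if $\lambda>0$. In the limit $T\to\infty$, the bound on $O_\Pb(1)$ does not depend on $\lambda$. By \eqref{eqStat}, for the same $m$,
\begin{equation}\label{eqDlow}
D_{[m,0]}(0,T)\ge T-g_c|m|+\sqrt T\Big\{\lambda\Big(1-\frac{|m|}n\Big)-O_\Pb(1)\Big(1+\frac{|m|}n\Big)\Big\}.
\end{equation}

From now on let $\hat y$ be the stationary system with $w=1$ and $\hat y_0(0)=0$, driven by the same clocks as $y$. Let $G_l$ be its initial gaps, and fix $\theta\in(0,1)$. We use \eqref{eqDlow} with a large positive $\lambda$ for $|m|<(1-\theta)n$, and with a large negative $\lambda$ for $|m|>(1+\theta)n$. For $\hat y_m(0)$ we use \eqref{eqSumG} with $\lambda=0$. For both initial conditions, we find that the terms of \eqref{eqVar} with $k=0$ and $|m+n|>\theta n$ exceed $T$ by an arbitrarily large multiple of $\sqrt T$, with probability tending to one.

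Since $\hat y_0(T)=T+O_\Pb(\sqrt T)$, the minimizer for $\hat y$ satisfies $|m+n|\le\theta n$. Inserting this $m$ in the formula for $y$ gives $y_0(T)\le T+O_\Pb(\sqrt T)$, so the minimizer for $y$ lies in the same range. On this range, $y_m(0)-\hat y_m(0)$ oscillates by $O_\Pb(\sqrt{\theta T})+o_\Pb(\sqrt T)$, by Kolmogorov's inequality and \eqref{eqTrunc}. As $\theta$ is arbitrary,
\[
\hat y_0(T)-\hat y_{-n}(0)=y_0(T)-y_{-n}(0)+o_\Pb(\sqrt T).
\]
With sums over $-n<l\le0$, this can be written as
\begin{equation}\label{eqDecomp}
\hat y_0(T)-T=\Big[y_0(T)-T+\sum_l(\e_l^{-1}-g_c)\Big]+\sum_l(G_l-\e_l^{-1})+o_\Pb(\sqrt T).
\end{equation}

Divided by $\sqrt T$, the left side is asymptotically standard Gaussian. Given the rates, the last sum is independent of the bracket, and its variance is $\sum_l(1+\e_l)\e_l^{-2}$. By \eqref{eqTrunc}, this variance is $T+o_\Pb(T)$, and $\max_l\e_l^{-1}=o_\Pb(\sqrt T)$. Lyapunov's theorem shows that the conditional characteristic function of the last sum over $\sqrt T$ converges in probability to the standard Gaussian one. Taking characteristic functions in \eqref{eqDecomp}, we conclude that the bracket is $o_\Pb(\sqrt T)$. Thus
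\[
x_0(T)-T=-\sum_l(\e_l^{-1}-g_c)+o_\Pb(\sqrt T).
\]
By \eqref{eqTrunc}, we may truncate the summands at $\e_l>\delta$ and apply Lindeberg's theorem. The limiting variance is $\lim\Var(\e^{-1}\Id(\e>\delta))/A$, which is the stated value.
\end{proof}

\appendix

\section{Exchanging two speeds}\label{SectAppendix}
We prove Lemma~\ref{LemSwap}. The argument is the queueing form of the invariance of passage times under Pitman's transform; see~\cite{OY02,BBO05}.

\begin{proof}[Proof of Lemma~\ref{LemSwap}]
If $I$ is the concatenation of $I'$ and $I''$, then $D_I(s,t)=\min_r\{D_{I'}(s,r)+D_{I''}(r,t)\}$, and the two terms are independent. It therefore suffices to treat two labels, with rates $v_1<v_2$. Let
\[
Q(t)=\sup_{s\le t}\{N_1(s,t)-N_2(s,t)\},\qquad N_1'=N_1-Q,\qquad N_2'=N_2+Q.
\]
The increments of $N_1'$ count the departures from the stationary queue $Q$. Those of $N_2'$ count its arrivals and its unused services. By the extension of Burke's theorem in~\cite{OY02}, these are independent Poisson processes with rates $v_1$ and $v_2$. So it is enough to show that, for all $s\le t$,
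\begin{equation}\label{eqIso}
\min_{s\le r\le t}\{N_1(s,r)+N_2(r,t)\}=\min_{s\le r\le t}\{N_2'(s,r)+N_1'(r,t)\}.
\end{equation}

Let $Y(r)=N_1(s,r)-N_2(s,r)$, and let $\ell(r)=(-Q(s)-\min_{[s,r]}Y)^+$ be the number of unused services in $(s,r]$. Then
\[
Q(r)=Q(s)+Y(r)+\ell(r),\qquad q:=\min_{[s,t]}Q=\Big(Q(s)+\min_{[s,t]}Y\Big)^+,
\]
and hence $Q(t)=Y(t)-\min_{[s,t]}Y+q$. The left side of \eqref{eqIso} is thus
\[
N_1(s,t)-Y(t)+\min_{[s,t]}Y=N_1(s,t)-Q(t)+q.
\]
On the right side we have
\[
N_2'(s,r)+N_1'(r,t)=N_1(s,t)-Q(t)+Q(r)+\ell(r).
\]
Finally, $Q+\ell\ge q$ on $[s,t]$. Equality holds at the first time at which $Q$ attains its minimum, because no service is unused up to that time. This proves \eqref{eqIso}.
\end{proof}

\end{document}
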